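\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\susp}{\mathrm s}
\newcommand{\pr}{\mathrm{pr}}
\title{\bfseries The Covering Monoid Action, the Inoue--Kabaya Map,\\
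and Products in Quandle Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nosaka recently proved three theorems about connected quandles. He realized the shadow
Inoue--Kabaya map by a map of spaces, identified the rack half-product with the James
half-shuffle at primes not dividing a stabilizer order, and determined the orders of cup powers
of Inoue--Kabaya classes for finite symplectic quandles. We give short proofs of all three from
the action of the covering monoid. The orders of cup powers follow from a three-term formula
for this action, without a loop space model, a localization of spaces, or a James construction.
\end{abstract}

\begin{quote}\small
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 57K12. Secondary 55P35, 55S05.

\noindent\textbf{Keywords.} quandle cohomology, Inoue--Kabaya map, covering monoid,
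transgression, half-shuffle, cup powers.
\end{quote}

\section{Introduction}

We give simpler proofs of the main theorems of Nosaka~\cite{No} on the Inoue--Kabaya (IK) map and
on products in quandle cohomology. How much of this theory follows from the action of the
covering monoid alone?

Write a connected quandle as $X=H\backslash G$, with $G$ generated by elements acting as the
right translations. Dividing the contractible simplicial set with $n$-simplices $X^{n+1}$ by $G$
gives a space $A_X$. The IK chain map~\cite{IK} induces
\[
 \Phi_B\colon H^n(A_X;B)\longrightarrow H^n_Q(X;B).
\]
Quandle cohomology is a subring of the cohomology of the rack space $BX$. The regular
$G$-covering $M$ of $BX$ is a topological monoid, and it acts on $BX$~\cite{Cl}.

The first theorem of Nosaka says that the shadow version of the IK map is induced by a map
$\widehat\kappa$ from the suspended shadow space to $A_X$ \cite[Theorem 3.3]{No}. The second says
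that, for finite $G$ and a prime $p\nmid|H|$, a comparison of $BX$ with a James construction
turns the rack half-product into the half-shuffle \cite[Theorem 6.4]{No}. The third gives the
orders of the cup powers and Pontryagin--Thomas values of IK classes, in particular for
symplectic quandles. It shows that the type of a quandle does not bound their nilpotence indices
\cite[Theorems 8.5 and 9.2, Corollary 9.3]{No}. All three proofs start from the homotopy type of
$BM$, found in~\cite{Model}. The last two continue with a local wedge splitting of $BM$ and a
comparison of free simplicial groups. We know of no other earlier proofs.

Our arguments use the IK map mainly through one identity, which describes it by a connecting
homomorphism (Lemma~\ref{lem:connecting}). Applied to the universal $M$-bundle, the identity
proves the first theorem (Theorem~\ref{thm:comparison}). This replaces the auxiliary spaces,
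the prism operator and the mapping cone calculation of \cite[Appendix A]{No}. Applied to a Borel
construction, it shows that the IK map is an isomorphism in the first possible degree once $|H|$
is inverted (Proposition~\ref{prop:first}).

For the second theorem we use that the half-diagonal of $BX$ is linear over $H_*(M)$. The
half-shuffle formula is then the expansion of a product of primitive elements. The comparison is
bijective by induction on the degree, with no information on the homotopy type of $BM$
(Theorem~\ref{thm:half}).

For the third theorem we pull an IK class $y$ of even degree $N\ge4$ back along the action
$BX\times M\to BX$. The result has three terms, and counting degrees gives
\[
 \langle y^m,\pi_*(z^m)\rangle=m!\,\langle y,\pi_*z\rangle^m
 \qquad\text{for every }z\in H_N(M),
\]
where $\pi\colon M\to BX$ is the covering. This determines the orders of the powers of $y$
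(Theorem~\ref{thm:powers}). The finiteness of $X$ and the vanishing hypothesis of
\cite[Theorem 8.5]{No} are not needed at this step. Section~\ref{sec:symplectic} treats the
symplectic quandles. It does not depend on Sections~\ref{sec:comparison} and~\ref{sec:half}.

Several ingredients are borrowed. The monoid, the degree shift, the doubling section, and the use
of transfers and spectral sequences for these coverings go back to Clauwens~\cite{Cl}. The
section is also used in \cite{Type} and, together with transfers, by Saki and Faghihi~\cite{SF}.
From~\cite{No} we take the formula in Lemma~\ref{lem:module}, the conjugate letters in
Section~\ref{sec:half}, and the plan of bounding a cup power from above by divided powers and
from below by pairing with a Pontryagin power. No lemma of~\cite{No} is assumed. The equivalence
of~\cite{Model} is quoted only because Nosaka's maps are defined in terms of it. We do not revisit
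the results of~\cite{No} on Steenrod operations.

\section{Chain complexes and the covering monoid}\label{sec:setup}

This section fixes notation and proves the identity that describes the IK map. Spaces are
compactly generated, coefficients are constant, and the coboundary of a cochain $a$ is
$a\partial$. Every augmentation of a chain complex is denoted by $\eps$.

\subsection{Rack spaces}

Let $X$ be a quandle with a transitive right action of a group $G$. Let $\eta\colon X\to G$ be a
map whose image generates $G$ and which satisfies
\[
 \eta(x^g)=g^{-1}\eta(x)g,\qquad x*y=x^{\eta(y)}.
\]
For any connected quandle one may take $G$ to be the inner automorphism group. Fix $x_0\in X$,
and let $H$ be its stabilizer.

For a right $G$-set $U$, the space $B(U;X)$ has an $n$-cube for each
$(u;x_1,\dots,x_n)\in U\times X^n$. Its boundary is $\partial=\sum_i(-1)^i(d_i^0-d_i^1)$, where
$d^0_i$ deletes $x_i$, and $d_i^1$ deletes $x_i$ and applies $\eta(x_i)$ to all entries on its
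left \cite{FRS,Cl}. Put
\[
 M=B(G;X),\qquad \cN=B(X;X),\qquad BX=B(*;X),
\]
and call their cellular chain complexes $\cA$, $S$ and $C$, respectively. The map
$g\mapsto x_0^g$ gives a covering $v\colon M\to\cN=H\backslash M$. We write $\pi$ for the
projection of either $M$ or $\cN$ to $BX$.

The rule
\[
 (u;x_1,\dots,x_m)\cdot(g;y_1,\dots,y_n)=(u^g;x_1^g,\dots,x_m^g,y_1,\dots,y_n)
\]
identifies a product of two cubes with a cube. It makes $M$ a topological monoid acting on the
right of every $B(U;X)$ \cite[\S\S2.4--2.5]{Cl}. The monoid is connected and has vertex group $G$,
so the left action of $G$ on $H_*(M)$ is trivial. The differential graded algebra $\cA$ is
obtained from $\Z G$ by adjoining the edges $E_x=(1;x)$, subject to
\[
 E_xg=gE_{x^g},\qquad \partial E_x=\eta(x)-1.
\]
We have $S=\Z[X]\otimes_{\Z G}\cA$.

Define the shift $\rho$ and the doubling map $\sigma$, both from $C$ to $S$, by
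\[
 \rho(x_1,\dots,x_n)=(x_1;x_2,\dots,x_n),\qquad \sigma(x_1,\dots,x_n)=(x_1;x_1,\dots,x_n).
\]
In degree zero, $\rho=0$ and $\sigma(*)=x_0$. The faces $d_1^0$ and $d_1^1$ agree on $C$ and on the
image of $\sigma$. Hence $\partial\rho=-\rho\partial$, and $\sigma$ is a chain map with
$\pi\sigma=\id$ \cite[\S2.3]{Cl}. Moreover, $\rho\colon C_{>0}\to S$ is an $\cA$-linear bijection.

The quandle complex is the quotient of $C$ by the degenerate tuples, those with $x_i=x_{i+1}$ for
some $i$. The quotient map splits as a chain map \cite[Theorem 2.1]{LN}, and it is induced by a map
from $BX$ to the quandle space \cite[\S6.1]{IT}. We therefore regard $H_Q^*(X;B)$ as a subring and
a direct summand of $H^*(BX;B)$. Cohomology operations on it are those of the quandle space.

\subsection{The IK map}

Let $\mathcal E$ be the realization of the contractible simplicial set with $n$-simplices
$X^{n+1}$, and put $A_X=\mathcal E/G$. Let $P$ and $D$ be their normalized chain complexes, and
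$q\colon P\to D$ the quotient map. The simplicial map
\[
 q_G\colon BG\to A_X,\qquad
 [g_1|\cdots|g_k]\longmapsto[x_0^{g_1\cdots g_k},\dots,x_0^{g_k},x_0],
\]
is constant on $BH$. The space $A_X$ has one vertex, and $q_G$ reaches every edge. Since the
conjugates of $\eta(x_0)\in H$ generate $G$, it follows that $A_X$ is simply connected.

For a simplex $w$, write $(w,x)$ for the result of appending the vertex $x$.

\begin{lemma}\label{lem:module}
The formulas $w\cdot g=w^g$ and $w\cdot E_x=(w,x)-(w^{\eta(x)},x)$ make $P$ a differential graded
right $\cA$-module. For $w\in P$, $\xi\in\cA$ and $x\in X$,
\begin{equation}\label{eq:invariant}
 q(w\cdot\xi)=\eps(\xi)\,q(w),\qquad x\cdot E_x=0,\qquad w\cdot E_xE_x=0.
\end{equation}
\end{lemma}

\begin{proof}
The relation $E_xg=gE_{x^g}$ is respected because $\eta(x)g=g\eta(x^g)$. Taking faces gives
$\partial(w\cdot E_x)=(\partial w)\cdot E_x+(-1)^{|w|}(w^{\eta(x)}-w)$, which is the Leibniz rule.
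Since $x^{\eta(x)}=x$, the two simplices in $w\cdot E_x$ lie in one orbit, so $q(w\cdot E_x)=0$.
The last two expressions in \eqref{eq:invariant} consist of degenerate simplices.
\end{proof}

Let $\Psi\colon S\to P$ be the $\cA$-linear chain map
$(x;x_1,\dots,x_n)\mapsto x\cdot E_{x_1}\cdots E_{x_n}$. Choose any $o\in X$, and let $h_o$ prepend
$o$ to a simplex, so that $\partial h_o+h_o\partial=\id-o\,\eps$ on $P$. The shadow and ordinary IK
maps are
\[
 \Theta=qh_o\Psi\colon S_n\to D_{n+1},\qquad \varphi=\Theta\rho\colon C_n\to D_n.
\]
Expanding $\Psi$ into $2^n$ simplices gives the formulas of \cite[\S3.2]{IK} and \cite[\S3]{No}.
By \eqref{eq:invariant}, $q\Psi$ vanishes in positive degrees. Thus
$\partial\Theta=-\Theta\partial$, and $\varphi$ is a chain map. Also by \eqref{eq:invariant},
$\varphi$ kills degenerate tuples, and $\Theta\sigma=0$ in positive degrees. The map induced by
$\varphi$ from $H^n(A_X;B)$ to $H_Q^n(X;B)$ is $\Phi_B$.

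\begin{lemma}[The connecting identity]\label{lem:connecting}
Let $(T,T')$ be the cellular chains of a CW pair. Let $f\colon T\to P$ and $f'\colon T'\to S$ be
chain maps with $f|_{T'}=\Psi f'$. For $n\ge1$ and any coefficients,
\[
 \Theta_*f'_*\partial_*=(qf)_*\ \text{ on }H_n(T,T'),\qquad
 \delta^*f'^*\Theta^*=(qf)^*\ \text{ on }H^n(A_X),
\]
where $\partial_*$ and $\delta^*$ are the connecting homomorphisms of the pair.
\end{lemma}

\begin{proof}
The map $qh_of$ extends $\Theta f'$ from $T'$ to $T$, and
$(qh_of)\partial=qf-\partial(qh_of)$ on $T_n$. Evaluate this equation on a relative cycle, or
compose it with a cocycle on $D$.
\end{proof}

\section{Comparison with the loop space map}\label{sec:comparison}

We recall the map $\widehat\kappa$ of \cite[\S2.2 and Appendix A]{No}, and then apply
Lemma~\ref{lem:connecting} to the universal $M$-bundle.

Form $Y$ by attaching the two ends of $B(H\times\mathbb N)\times[0,1]$ to $BG$ and $BH$, using
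$(u,m)\mapsto u$ and $(u,m)\mapsto u\eta(x_0)^m$. Replacing $\mathbb N$ by $\Z$ does not change the
homotopy type. Let $F\colon Y\to A_X$ be $q_G$ on $BG$ and constant elsewhere. Let $E_{x_0}(t)$
parametrize the edge $E_{x_0}$. The homomorphisms $(u,m)\mapsto uE_{x_0}(t)^m$ define a map
$J\colon Y\to BM$, which is the inclusion on each end. This is the homotopy equivalence of
\cite[Theorem 2.1]{Model}.

Let $EM=B(*,M,M)$ be the contractible two-sided bar construction. The preimage of $BH$ under
$EM\to BM$ is $\cN'=B(*,H,M)$, and the projection $\cN'\to H\backslash M=\cN$ is an equivalence. A
contraction of $EM$ identifies $\cN'$ with $\hofib(BH\to BM)$. Transporting paths through $J$ and
applying $F$ gives $\kappa\colon\cN\to\Omega A_X$. Its adjoint is therefore the composite
\[
 \widehat\kappa\colon\ \Sigma\cN\simeq EM/\cN'\longrightarrow BM/BH\simeq Y/BH
 \xrightarrow{\ F\ }A_X.
\]
Paths run from the basepoint to $BH$, so the suspension isomorphism is inverse to the boundary map
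of $(EM,\cN')$. We write $\susp$ for suspension of chains, with $\partial\susp=-\susp\partial$, and
a tilde for reduced chains.

\begin{theorem}[Realization of the shadow IK map]\label{thm:comparison}
The chain map of $\widehat\kappa$ is chain homotopic over $\Z$ to
$\Theta\colon\susp\widetilde S\to\widetilde D$. With any coefficients, $\Theta_*$ is thus the
suspension isomorphism followed by $\widehat\kappa_*$. The ordinary IK map is $\Theta_*\rho_*$ in
degrees at least two, and is zero in degree one.
\end{theorem}

\begin{proof}
Let $M_0=B(H;\{x_0\})\subset M$. The cellular complex $T$ of $EM$ is free as a graded right
$\cA$-module, with basis the cells of $BM$, and $T\otimes_\cA\Z=C_*(BM)$. We define an
$\cA$-linear chain map $f\colon T\to P$ on this basis. On the cells of $BG$, put
\[
 f[g_1|\cdots|g_k]=(x_0^{g_1\cdots g_k},\dots,x_0^{g_k},x_0).
\]
On the cells of $BM_0$, send the vertex to $x_0$ and all other cells to zero. This commutes with
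$\partial$, since $H$ fixes $x_0$ and $x_0\cdot E_{x_0}=0$. The two definitions agree on
$BG\cap BM_0=BH$. On each remaining cell $c$, put $f(c)=h_of(\partial c)$, by induction on
dimension.

By \eqref{eq:invariant}, $qf$ descends to a chain map $b\colon C_*(BM)\to D$. This map agrees with
$q_G$ on $BG$ and vanishes on $BM_0$ in positive degrees. Let $Y_0\subset Y$ be the union of the
cylinder and the copies of $BH$ at its two ends. Then $J(Y_0)\subset BM_0$, and $F$ is constant on
$Y_0$. For $a\in H^n(A_X;B)$ with $n\ge1$, the classes $J^*b^*a$ and $F^*a$ in $H^n(Y,Y_0;B)$ both
restrict to $q_G^*a$ on $(BG,BH)$. They are equal, because $Y/Y_0=BG/BH$.

It follows that $\widehat\kappa^*a$ corresponds to $(qf)^*a\in H^n(EM,\cN';B)$. On the chains of
$\cN'$ we have $f=\Psi f'$, where $f'$ is induced by $\cN'\to\cN$. Indeed, both sides send
$[\,]\xi$ to $x_0\cdot\xi$ and vanish in positive bar length. Lemma~\ref{lem:connecting} now shows
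that $\widehat\kappa^*a$ is the suspension of $\Theta^*a$, for every $B$.

Finally, a free complex over $\Z$ admits a quasi-isomorphism to its homology. A map to
$\widetilde D$ from a bounded-below free complex is therefore determined up to chain homotopy by
its effect on cohomology with the coefficients $H_n(\widetilde D)$. This proves the first
assertion. The others follow from $\varphi=\Theta\rho$ and $H_1(A_X)=0$.
\end{proof}

\section{The IK map and the Borel construction}\label{sec:borel}

A second use of Lemma~\ref{lem:connecting} shows that $\Phi_B$ kills products and computes the IK
map in the first possible degree. These are Corollary~3.4 and Theorem~4.4 of~\cite{No}. The proofs
here do not involve $BM$.

Put $Z=\mathcal E\times_GM$. It contains $X\times_GM=\cN$. The projection $Z\to BX$ is a bundle
with contractible fiber and restricts to $\pi$ on $\cN$, so we identify the homology of $Z$ with
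that of $BX$. The chain complex of $Z$ is $P\otimes_{\Z G}\cA$. The chain map
$f(w\otimes\xi)=w\cdot\xi$ restricts to $\Psi$ on $S$. By \eqref{eq:invariant}, $qf$ is the chain
map of the other projection $\pr\colon(Z,\cN)\to(A_X,*)$. Lemma~\ref{lem:connecting} gives, in
positive degrees,
\begin{equation}\label{eq:transgression}
 \Theta_*\partial_*=\pr_*,\qquad \delta^*\Theta^*=\pr^*.
\end{equation}

\begin{proposition}\label{prop:cupzero}
If $B$ is a commutative ring and $a,a'\in H^{>0}(A_X;B)$, then $\Phi_B(a\smile a')=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:transgression}, $\pr^*a'$ restricts to zero in $H^*(Z)$. Its product with the relative
class $\pr^*a$ is therefore zero, and so $\delta^*\Theta^*(a\smile a')=0$. By exactness,
$\Theta^*(a\smile a')=\pi^*y$ for a class $y$ of positive degree on $BX$. Then
$y=\sigma^*\pi^*y=(\Theta\sigma)^*(a\smile a')=0$.
\end{proof}

For the rest of this section, $H$ is finite, $R\subset\Q$ is a subring containing $1/|H|$, and
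$\Lambda$ is an $R$-module. Let $\iota\in H_1(BX;\Z)\cong\Z$ be the class of the edge $(x_0)$.

\begin{lemma}\label{lem:transfer}
The complex $P\otimes R$ is a projective resolution of $R$ over $RG$, and $q_G$ is an $R$-homology
equivalence. The map $\pi_*\colon H_n(M;\Lambda)\to H_n(BX;\Lambda)$ is surjective, and
$\xi\mapsto\iota\cdot\xi$ is an isomorphism $H_n(M;\Lambda)\to H_{n+1}(BX;\Lambda)$.
\end{lemma}

\begin{proof}
The stabilizer of a simplex lies in a conjugate of $H$, so $P\otimes R$ is projective. The map
$q_G$ is induced by a map of resolutions. Transfer identifies $H_*(\cN;\Lambda)$ with the
$H$-coinvariants of $H_*(M;\Lambda)$. The action is trivial, so $v_*$ is an isomorphism. Now use
$\pi\sigma=\id$ and $\iota\cdot\xi=\rho_*^{-1}v_*\xi$.
\end{proof}

\begin{proposition}[The first possible degree]\label{prop:first}
Let $n\ge2$, and suppose that $H_j(A_X;R)=0$ for $2\le j<n$. Then
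$\varphi_*\colon H_n^Q(X;\Lambda)\to H_n(A_X;\Lambda)$ is an isomorphism.
\end{proposition}

\begin{proof}
Filter the chains of $(Z,\cN)$ by the degree in $P$. Since $P\otimes R$ is projective and $G$ acts
trivially on $H_*(M;\Lambda)$, the spectral sequence has
$E^2_{i,j}=\widetilde H_i(A_X;H_j(M;\Lambda))$. This vanishes for $i<n$. Hence the edge map
$\pr_*\colon H_n(Z,\cN;\Lambda)\to H_n(A_X;\Lambda)$ is an isomorphism.

The section $\sigma$ splits the exact sequence of the pair, so
$H_{n-1}(\cN;\Lambda)=\im\partial_*\oplus\im\sigma_*$. By \eqref{eq:transgression}, $\Theta_*$ maps
the first summand isomorphically onto $H_n(A_X;\Lambda)$. It kills the second. Thus
$\varphi_*\colon H_n(BX;\Lambda)\to H_n(A_X;\Lambda)$ is onto, and its kernel
$\rho_*^{-1}(\im\sigma_*)$ is represented by degenerate cycles. The claim follows because
$H_n(BX;\Lambda)\to H_n^Q(X;\Lambda)$ is onto.
\end{proof}

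\begin{corollary}\label{cor:iso}
Let $G$ be finite and $N\ge3$. If $H_j(A_X;R)=0$ for $2\le j\le N-2$, then
$\Phi_R\colon H^N(A_X;R)\to H_Q^N(X;R)$ is an isomorphism. Both groups are isomorphic to the finite
group $H_{N-1}(A_X;R)$.
\end{corollary}

\begin{proof}
The groups $H_j(A_X;R)=H_j(G;R)$ are finite for $j>0$. Proposition~\ref{prop:first} over $\Q$
then shows that $H_N^Q(X;R)$ is finite, as is also known from \cite{EG}. So the $\Hom$ terms of
the universal coefficient sequences vanish in degree $N$. Hence $\Phi_R$ is obtained by applying
$\Ext_R^1(-,R)$ to the isomorphism of Proposition~\ref{prop:first} with $n=N-1$.
\end{proof}

\section{The half-product and the James construction}\label{sec:half}

In this section $X$ and $G$ are finite, $p\nmid|H|$, and $R=\Z_{(p)}$. We prove at the same time
that the James comparison is an isomorphism and that it preserves half-products.

The cubical diagonal $\Delta$ is a signed sum over the subsets $I$ of the coordinates. The term
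for $I$ is the front face spanned by $I$, tensored with the back face spanned by its complement.
On $C_{>0}$, let $\Delta_\prec$ be the sum of the terms with $1\in I$. Equivalently,
$\Delta_\prec=(\rho^{-1}\otimes\pi)\Delta\rho$, so $\Delta_\prec$ is a chain map. The half-product
of classes of positive degree is $y\prec y'=(y\otimes y')\Delta_\prec$. As in \cite[\S6.1]{No},
tensor products of cochains are evaluated without signs. The first coordinate of $c\cdot\xi$ is
that of $c$. Hence, with the Koszul rule for products of tensors,
\begin{equation}\label{eq:linear}
 \Delta_\prec(c\cdot\xi)=\Delta_\prec(c)\cdot\Delta(\xi)\quad(c\in C_{>0},\ \xi\in\cA),
 \qquad \Delta_\prec\iota=\iota\otimes1.
\end{equation}

We next set up the comparison. Let $A_R$ be the localization of $A_X$. Choose a simply connected
CW complex $W$ and a square, commuting up to a chosen homotopy,
\[
 \begin{array}{ccc}
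 BG&\longrightarrow&BM\\
 {\scriptstyle q_G}\big\downarrow&&\big\downarrow{\scriptstyle\chi}\\
 A_R&\xrightarrow{\ \ i\ \ }&W
 \end{array}
\]
in which $\chi$ is an $R$-homology equivalence. One choice is $W=(BM)_R$. The map $i$ then exists
by obstruction theory, since $q_G$ is an $R$-homology equivalence.

Represent $\Omega i$ by a homomorphism of topological groups $\lambda\colon\cK\to\cG$, where
$\cK\simeq\Omega A_R$ and $\cG\simeq\Omega W$. Let $F_i$ be the homotopy fiber of $i$, with paths
running from $i(A_R)$ to the basepoint. Up to homotopy, the natural map $\delta\colon\cG\to F_i$ is
a principal left $\cK$-bundle. Since $BX\simeq B(*,G,M)\simeq\hofib(BG\to BM)$, the square gives
$\beta\colon BX\to F_i$ and an $H$-map $\omega\colon M\to\cG$ with $\beta\pi\simeq\delta\omega$. The
map $\omega$ is an $R$-homology equivalence because $BM$ and $W$ are simply connected. So is
$\beta$, by comparison of the Serre spectral sequences over $BG$ and $A_R$.

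Choose a based loop $u\colon S^1\to\cG$ such that $\delta u$ generates $H_1(F_i;R)\cong R$. For
$W=(BM)_R$, such a loop exists by Lemma~\ref{lem:transfer}. Put $V=S^1\wedge\cK_+$, and let
$\Gamma\colon J(V)\to\cG$ be the monoid map from the James construction that extends
$(t,g)\mapsto\lambda(g)^{-1}u(t)\lambda(g)$. We obtain a zigzag
\begin{equation}\label{eq:zigzag}
 BX\xrightarrow{\ \beta\ }F_i\xleftarrow{\ \alpha=\delta\Gamma\ }J(V).
\end{equation}
The zigzag of \cite[Proposition 5.1]{No} is the case in which $W=S^2\vee A_R$ and $u$ is adjoint to
the inclusion of $S^2$. Paths run in the opposite direction there, which accounts for the inversion
in that definition of $\alpha$.

Over a field $k$, the algebra $H_*(J(V))$ is the tensor algebra $T(U)$ on
$U=\widetilde H_*(V)=\susp H_*(\cK)$ \cite{Ja}. The half-shuffle on its dual is
\[
 (y\prec_Jy')(v_1\cdots v_m)=\sum_{I\sqcup I'=\{2,\dots,m\}}\epsilon(I,I')\,y(v_1v_I)\,y'(v_{I'})
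\]
for $y,y'$ of positive degree. Here $v_I$ and $v_{I'}$ are subwords, and $\epsilon(I,I')$ is the
Koszul sign of separating them.

\begin{theorem}[The half-product is the half-shuffle]\label{thm:half}
For any choice of \eqref{eq:zigzag} and any field $k$ of characteristic $p$, the map
$\mathcal T=\alpha^*(\beta^*)^{-1}\colon H^*(BX;k)\to H^*(J(V);k)$ is an isomorphism, and
$\mathcal T(y\prec y')=\mathcal Ty\prec_J\mathcal Ty'$ in positive degrees. In particular,
$H^{>0}(BX;k)$ is the free graded Zinbiel algebra on the degreewise dual of $U$.
\end{theorem}

\begin{proof}
Use $\omega_*$ and $\beta_*$ to identify $H_*(\cG)$ with $H_*(M)$ and $H_*(F_i)$ with $H_*(BX)$.
Then $\delta_*=\pi_*$, and $\mathcal T$ is dual to $\cF=\pi_*\Gamma_*$. Put $K=H_*(\cK)$, and omit
$\lambda_*$ from the notation. The map $\pi_*$ is right $H_*(M)$-linear, and $\delta\lambda$ is
nullhomotopic. So $\pi_*(b\xi)=\eps(b)\pi_*\xi$ for $b\in K$ and $\xi\in H_*(M)$.

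The class $z_b=\Gamma_*(\susp b)$ is primitive, since $V$ is a suspension. By the definition of
$\Gamma$, it equals $\sum(-1)^{|b'|}\overline{b'}\,[u]\,b''$, where $\Delta b=\sum b'\otimes b''$
and the bar is the antipode. Write $\pi_*[u]=c\,\iota$ with $c\in k^\times$. Then
\begin{equation}\label{eq:letter}
 \cF(\susp b)=\pi_*z_b=c\,\iota\cdot b,\qquad
 \Delta_\prec(\iota\cdot b)=\sum\iota\cdot b'\otimes\pi_*b''=\iota\cdot b\otimes1.
\end{equation}
For a word with letters $v_j=\susp b_j$, we have
$\cF(v_1\cdots v_m)=\cF(v_1)\cdot z_{b_2}\cdots z_{b_m}$. So \eqref{eq:linear} and
\eqref{eq:letter} give
\[
 \Delta_\prec\cF(v_1\cdots v_m)
 =(\cF(v_1)\otimes1)\cdot\prod_{j=2}^m(z_{b_j}\otimes1+1\otimes z_{b_j})
 =\sum\epsilon(I,I')\,\cF(v_1v_I)\otimes\cF(v_{I'}).
\]
This is the half-shuffle formula.

It remains to show that $\cF$ is bijective. The homology Serre spectral sequence of the principal
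bundle $\delta$ consists of left $K$-modules, and $E^2=K\otimes H_*(BX)$. Its bottom row survives,
because $\pi_*$ is onto by Lemma~\ref{lem:transfer}. This row generates $E^2$, so the spectral
sequence collapses. Consequently $H_*(M)$ is a free left $K$-module on any homogeneous lift of a
basis of $H_*(BX)$.

The map $\cF$ is bijective in degree zero. Suppose it is bijective in degrees at most $n$. In these
degrees $\Gamma_*$ supplies such a lift, so the map
\[
 K\otimes T(U)\longrightarrow H_*(M),\qquad b\otimes w\longmapsto b\,\Gamma_*w,
\]
is bijective in degree $n$. By \eqref{eq:letter},
$\cF((\susp b)w)=c\,\iota\cdot(b\,\Gamma_*w)$. Multiplication by $\iota$ is an isomorphism by
Lemma~\ref{lem:transfer}, so $\cF$ is bijective in degree $n+1$.

Finally, $T(U)\cong H_*(BX)$ has finite type. The positive part of its dual, with the half-shuffle,
is the free graded Zinbiel algebra on the dual of $U$ \cite[Proposition 1.8]{Lo}.
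\end{proof}

\section{Cup powers and Pontryagin operations}\label{sec:powers}

We now compute the orders of cup powers of IK classes. The following lemma gives the lower bound.
It holds for all $X$ and $G$ as in Section~\ref{sec:setup}.

\begin{lemma}[Evaluation on Pontryagin powers]\label{lem:factorial}
Let $B$ be a commutative ring, let $N\ge4$ be even, and let $y\in H^N(BX;B)$ lie in the image of
$\Phi_B$. For every $z\in H_N(M;B)$ and $m\ge1$,
\[
 \langle y^m,\pi_*(z^m)\rangle=m!\,\langle y,\pi_*z\rangle^m.
\]
\end{lemma}

\begin{proof}
Represent $y$ by $a\Theta\rho$, where $a$ is an $N$-cocycle on $D$. For $s\in S$ and $\xi\in\cA$
with $|s|+|\xi|=N-1$, the Leibniz rule gives
\[
 \Psi(s\cdot\xi)-\eps(s)\Psi(o\cdot\xi)
 =\partial\bigl((h_o\Psi s)\cdot\xi\bigr)
 +(h_o\Psi\partial s)\cdot\xi+(-1)^{|s|}(h_o\Psi s)\cdot\partial\xi.
\]
Apply $aqh_o$. Since $aqh_o\partial=aq$, the first term on the right becomes
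$\eps(\xi)\,a\Theta(s)$, by \eqref{eq:invariant}. The other two become the coboundary of the
cochain $s\otimes\xi\mapsto aqh_o((h_o\Psi s)\cdot\xi)$. Thus, up to a coboundary on $S\otimes\cA$,
\begin{equation}\label{eq:primitive}
 a\Theta(s\cdot\xi)\equiv a\Theta(s)\,\eps(\xi)+\eps(s)\,a\Theta(o\cdot\xi).
\end{equation}

Let $\mu\colon BX\times M\to BX$ be the action. The chain complex of its source is the direct sum
of the subcomplexes $C_{>0}\otimes\cA$ and $C_0\otimes\cA$. On the first, use \eqref{eq:primitive}
with $s=\rho c$. On the second, $\mu$ is just $\pi$. We obtain
\begin{equation}\label{eq:three}
 \mu^*y=y\times1+\theta\times\bar y+1\times\pi^*y,
\end{equation}
where $\theta=[\eps\rho]\in H^1(BX;B)$ and $\bar y\in H^{N-1}(M;B)$ is the class of
$\xi\mapsto a\Theta(o\cdot\xi)$.

The three terms have even degree, so they commute. Their degrees on $M$ are $0$, $N-1$ and $N$. As
$N\ge4$, the only term of degree $N$ on $M$ in the $m$th power of \eqref{eq:three} is
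$m\,y^{m-1}\times\pi^*y$. Hence
\[
 \langle y^m,c\cdot z\rangle=m\,\langle y^{m-1},c\rangle\,\langle y,\pi_*z\rangle
 \qquad(c\in H_{N(m-1)}(BX;B)).
\]
Take $c=\pi_*(z^{m-1})$ and use induction on $m$.
\end{proof}

The upper bound comes from the Zinbiel structure of Covez, Farinati, Lebed and Manchon
\cite[Propositions 26--27, Theorem 28]{CFLM}. On rack classes of positive even degree, with
coefficients in any commutative ring, their bilinear half-product satisfies
\[
 x\smile y=x\prec y+y\prec x,\qquad (x\prec y)\prec z=x\prec(y\smile z).
\]
Put $\gamma_1=y$ and $\gamma_{m+1}=y\prec\gamma_m$. Induction gives
$\gamma_m\prec y=m\gamma_{m+1}$ and $y\smile\gamma_m=(m+1)\gamma_{m+1}$. Therefore
\begin{equation}\label{eq:divided}
 y^m=m!\,\gamma_m,\qquad\text{and every integer that kills $y$ kills $\gamma_m$.}
\end{equation}

The Pontryagin--Thomas operation
$C_{p,r}\colon H^{2j}(-;\Z/p^r)\to H^{2jp}(-;\Z/p^{r+1})$ is needed only through the formula
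\begin{equation}\label{eq:lift}
 C_{p,r}(x\bmod p^r)=x^p\qquad\text{for }x\in H^{2j}(-;\Z/p^{r+1})
\end{equation}
of Browder and Thomas \cite[(1.3)]{BT}. We write $\ord$ for additive order and $\nu_p$ for the
$p$-adic valuation.

\begin{theorem}[Orders of cup powers]\label{thm:powers}
Let $H$ be finite, let $p\nmid|H|$, put $R=\Z_{(p)}$, and let $N\ge4$ be even. Suppose that
$y=\Phi_R(a)$ generates a cyclic direct summand of order $p^e>1$ in $H_Q^N(X;R)$. Then for all
$m,s,r\ge1$,
\begin{gather*}
 \ord(y^m)=p^{\max(e-\nu_p(m!),0)},\qquad
 \ord(y^m\bmod p^s)=p^{\max(\min(s,e)-\nu_p(m!),0)},\\
 \ord C_{p,r}(y\bmod p^r)=p^{\min(r,e-1)},\qquad
 \Phi_{\Z/p^{r+1}}C_{p,r}(a\bmod p^r)=0.
\end{gather*}
If $\nu_p(m!)<e$, then $H_Q^{Nm}(X;R)$ also has a cyclic direct summand of order $p^e$.
\end{theorem}

\begin{proof}
Put $d=e$ for coefficients in $R$, and $d=\min(s,e)$ for coefficients in $\Z/p^s$. With these
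coefficients $p^d$ kills $y$. By \eqref{eq:divided}, the order of $y^m$ is at most
$p^{\max(d-\nu_p(m!),0)}$.

For the reverse inequality, reduce further to $B=\Z/p^d$. The kernel of reduction on $H^N(BX;R)$
is $p^dH^N(BX;R)$, so $y\bmod p^d$ has order $p^d$. The ring $B$ is self-injective, whence
$H^N(BX;B)=\Hom_B(H_N(BX;B),B)$. Thus $y$ takes the value $1$ on some homology class. By
Lemma~\ref{lem:transfer}, that class is $\pi_*z$ for some $z\in H_N(M;B)$. By
Lemma~\ref{lem:factorial}, $y^m$ takes the value $m!\in B$, which has order
$p^{\max(d-\nu_p(m!),0)}$.

By \eqref{eq:lift}, the two Pontryagin--Thomas values are $y^p$ and $a^p$ modulo $p^{r+1}$. The
order of the first is the case $m=p$, $s=r+1$ just proved. The IK image of the second is zero by
Proposition~\ref{prop:cupzero}.

For the last assertion, take $d=e$ and let $\gamma$ be the projection of $\gamma_m$ to
$H_Q^{Nm}(X;R)$. Then $p^e\gamma=0$ and $m!\,\gamma=y^m$. So
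$m!\,\langle\gamma,\pi_*(z^m)\rangle=m!\ne0$ in $B$, and the pairing is a unit. Evaluation on
$\pi_*(z^m)$ therefore splits off $R\gamma\cong\Z/p^e$.
\end{proof}

The powers of $y$ lie in distinct degrees, so
\[
 R[y]\cong R[t]\big/\bigl(p^{\max(e-\nu_p(m!),0)}t^m:m\ge1\bigr).
\]
The nilpotence index of $y$ is the least $m$ with $\nu_p(m!)\ge e$. The orders for a multiple
$p^by$ follow from $(p^by)^m=p^{bm}y^m$. Under the hypotheses of Corollary~\ref{cor:iso}, the theorem
applies whenever $a$ generates a nonzero cyclic direct summand of $H^N(A_X;R)$. This recovers
\cite[Theorem 8.5]{No}.

\section{Applications to symplectic quandles}\label{sec:symplectic}

It remains to check the hypotheses for Nosaka's examples. From now on $q\ge3$ denotes a power of a
prime $\ell$, and
\[
 X_q=\F_q^2\setminus\{0\},\qquad x*y=x+\det(x,y)\,y.
\]
The group $G=\mathrm{SL}_2(\F_q)$ acts transitively on $X_q$, with stabilizers of order $q$. Let
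$\eta(y)\in G$ be the transvection $x\mapsto x*y$. It has order $\ell$, so $X_q$ has type $\ell$.
The elements $\eta(0,t)$ and $\eta(t,0)$ are the upper and lower elementary matrices with entries
$t^2$ and $-t^2$. Squares generate $\F_q$ additively, so $\eta(X_q)$ generates $G$.

\begin{theorem}[Cup powers for $X_q$]\label{thm:symplectic}
Let $p$ be a prime dividing $q^2-1$, and put $e=\nu_p(q^2-1)$ and $R=\Z_{(p)}$. Then
$H_j(A_{X_q};R)=0$ for $j=1,2,4$, and $H_3(A_{X_q};R)\cong\Z/p^e$. The map
$\Phi_R\colon H^4(A_{X_q};R)\to H_Q^4(X_q;R)$ is an isomorphism of cyclic groups of order $p^e$.
If $a$ generates its source and $y=\Phi_R(a)$, then all the conclusions of
Theorem~\ref{thm:powers} hold with $N=4$. In particular,
\[
 \ord(y^m)=p^{\max(e-\nu_p(m!),0)},\qquad \ord C_{p,r}(y\bmod p^r)=p^{\min(r,e-1)},
\]
and the IK image of $C_{p,r}(a\bmod p^r)$ is zero.
\end{theorem}

\begin{proof}
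Since $p\nmid q=|H|$, Lemma~\ref{lem:transfer} gives $H_*(A_{X_q};R)=H_*(G;R)$. For $j>0$, the group
$H_j(G;\Z[1/\ell])$ is cyclic of order $q^2-1$ if $j\equiv3\pmod4$, and is zero otherwise
\cite[Corollary 3.6]{Hu}. Apply Corollary~\ref{cor:iso} and Theorem~\ref{thm:powers} with $N=4$.
\end{proof}

\begin{corollary}[Unbounded nilpotence at fixed type]
Fix distinct primes $p$ and $\ell$. Among the quandles $X_q$ of type $\ell$, the nilpotence indices
of degree-four IK classes over $\Z_{(p)}$ are unbounded. For each $m\ge1$, so are the orders of the
finite cyclic direct summands of $H^Q_{4m-1}(X_q;\Z_{(p)})$.
\end{corollary}

\begin{proof}
Every power of $p$ divides $q-1$ for some power $q$ of $\ell$, so $e$ is unbounded. The first claim
follows from the formula for the nilpotence index. The second follows from the last assertion of
Theorem~\ref{thm:powers}, since $H_Q^{4m}$ and $H^Q_{4m-1}$ have isomorphic torsion subgroups.
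\end{proof}

\end{document}
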